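\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bn}{\mathbf n}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{problem}{Open Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Global linearization and exotic Poisson manifolds]{Global Linearization and Exotic Poisson Manifolds of Source Proper Type}
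\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crainic, Fernandes and Mart\'inez Torres asked whether every complete, source proper Poisson manifold is a flat bundle of duals of compact Lie algebras over its minimal stratum. We prove that every such manifold is globally linear up to an exact gauge transformation, and we characterize those which are isomorphic to a leafwise flat bundle. Flatness can fail, even topologically. Our main result is that linearity can fail too. There is a continuum of pairwise non-isomorphic examples of dimension eight which agree near the minimal stratum, have the same symplectic leaves, and are isomorphic to no linear model. They are built from Atiyah flops in a family of K3 surfaces and are detected by family Gromov--Witten invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Poisson manifold is \emph{s-proper} if it is integrated by a symplectic groupoid whose source map is proper with connected fibers. The basic example is the dual of a compact Lie algebra, and this paper is about how far a general example can be from it.

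Crainic, Fernandes and Mart\'inez Torres \cite{CFM} proved that the leaf space $B$ of an s-proper Poisson manifold $(M,\pi)$ is an integral affine orbifold. They call $M$ \emph{complete} when $B$ is complete. In that case they show that $M$ has a unique minimal stratum $\Sigma$. It is a regular Poisson submanifold, and its normal bundle $V\to\Sigma$ is dual to a bundle of compact semisimple Lie algebras, say with fiber $\fk$. They suggest that the first jet along $\Sigma$ determines $M$, and their Open Problem 5 proposes the classification
\begin{equation}\label{eq:conj}
M\cong(\widetilde\Sigma\times\fk^*)/\pi_1(\Sigma).
\end{equation}
When $\Sigma$ is a point, this contains the Ginzburg--Weinstein theorem \cite{GW}.

Each connection $\theta$ on the bundle of Lie algebras defines a Dirac structure $L_\theta$ on $V$, the \textbf{linear model} (Section \ref{sec:models}). The statement \eqref{eq:conj} combines three assertions of increasing strength:
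\begin{enumerate}[$\bullet$]
\item $M$ is a linear model up to a gauge transformation;
\item $M$ is a linear model;
\item the connection can be chosen flat.
\end{enumerate}
We will decide all three. The first one is true (Section \ref{sec:gauge}).

\begin{mainthm}\label{thm:gauge}
Let $(M,\pi)$ be a connected, complete, s-proper Poisson manifold. There are a diffeomorphism $\Phi:V\to M$, inducing the identity on $\Sigma$ and on its normal bundle, a connection $\theta$, and a $1$-form $\beta$ on $V$ vanishing along $\Sigma$, such that
\[\Phi^*L_\pi=e^{\d\beta}L_\theta .\]
In particular, the Poisson manifold $\Sigma$ and its bundle of Lie algebras determine $(M,\pi)$ up to a diffeomorphism and an exact gauge transformation.
\end{mainthm}

Thus every leaf of $M$ lies over a leaf of $\Sigma$, as a bundle of coadjoint orbits. The next result says exactly when the gauge transformation can be removed with a connection that is flat along the leaves (Section \ref{sec:flat}).

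\begin{mainthm}\label{thm:retract}
In the setting of Theorem \ref{thm:gauge}, the following are equivalent:
\begin{enumerate}[(a)]
\item There is a smooth Poisson retraction $M\to\Sigma$ which sends each leaf to the leaf it lies over.
\item There are a connection $\theta$, flat along the leaves of $\Sigma$, and a Poisson diffeomorphism $(V,L_\theta)\to(M,\pi)$ which is the identity on $\Sigma$ and sends leaves over $S$ to leaves over $S$, for each leaf $S$ of $\Sigma$.
\end{enumerate}
\end{mainthm}

If $\pi$ vanishes somewhere, the leaves of $\Sigma$ are points and (a) is automatic. So a complete, s-proper Poisson manifold with a zero is a bundle of duals of Lie algebras. In general, however, the normal bundle need not be flat.

\begin{mainthm}\label{thm:nonflat}
There is a complete, s-proper Poisson manifold of dimension $7$, whose minimal stratum is a K3 surface, which is not homeomorphic to the right-hand side of \eqref{eq:conj}. Moreover, for every compact connected adjoint group $K$ and every $d$, there is an example with structure group $K$, whose minimal stratum is a single simply connected leaf, such that $H^*(BK;\mathbb Q)\to H^*(\Sigma;\mathbb Q)$ is injective up to degree $2d$.
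\end{mainthm}

These examples are linear models, so one could still hope to repair \eqref{eq:conj} by allowing curvature. Our main result rules this out. It also shows that $M$ is not determined by its germ along $\Sigma$, even together with its Lie algebroid and all its leaves (Sections \ref{sec:flops} and \ref{sec:count}).

\begin{mainthm}\label{thm:exotic}
There are a Poisson linear model $M_{\mathbf 0}$ of dimension $8$ and a continuum of pairwise non-isomorphic complete, s-proper Poisson manifolds $M$ such that:
\begin{enumerate}[(i)]
\item $M$ and $M_{\mathbf 0}$ are isomorphic near their minimal strata;
\item $M$ is diffeomorphic to an exact gauge transform of $M_{\mathbf 0}$, and each leaf of $M$ is symplectomorphic to the corresponding leaf of $M_{\mathbf 0}$;
\item $M$ is not Poisson diffeomorphic to any linear model.
\end{enumerate}
\end{mainthm}

The leaf space of these manifolds is $S^1\times[0,\infty)$. At each integer radius $j$ we perform $n_j$ Atiyah flops in an auxiliary family of K3 surfaces. Each flop changes by one a count $\GW_j$ of holomorphic spheres in the leaves of radius at most $j$. On the other hand, a compactness argument bounds the sequence $(\GW_j)$ of any linear model by one of countably many sequences. If the $n_j$ grow fast enough, no linear model can match.

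\smallskip
\textbf{Related work.} Linear models were introduced by Vorobjev \cite{Vo}. Linearization in a \emph{neighborhood} of a leaf or of a Poisson submanifold is known under compactness hypotheses; see Zung \cite{Zu}, Crainic--M\u{a}rcu\c{t} \cite{CM}, Fernandes--M\u{a}rcu\c{t} \cite{FM} and \cite{CFM1,CFM}. Theorems \ref{thm:gauge} and \ref{thm:retract} combine the structure theory of \cite{CFM} with the Euler-like vector fields of Bursztyn--Lima--Meinrenken \cite{BLM} and with Moser's method, as used in \cite{GW,Al}.

K3 surfaces entered the subject through Mart\'inez Torres \cite{MT}, following Kotschick \cite{Ko}. That holomorphic spheres can separate deformation equivalent symplectic forms was discovered by McDuff \cite{Mc}. That the simultaneous resolution of a node gives a family detected by a curve count is an idea of Kronheimer \cite{Kr}; see also Seidel \cite{Se} and Smirnov \cite{Sm}. We use the family invariants of Bu\c{s}e \cite{Bu} and L\^e--Ono \cite{LO}. What is new here is the insertion of infinitely many such families into one Poisson manifold, and the bound for linear models.

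Completeness is a hypothesis throughout. We do not obtain a classification up to Poisson diffeomorphism, and Section \ref{sec:open} lists two cases of the linearization problem that we cannot decide.

\section{Linear Models and Hamiltonian Charts}\label{sec:models}

In this section we fix notation and state what we need from \cite{CFM}. We write $L_\pi$ for the graph of $\pi$. A Dirac structure $L$ is determined by its leaves and their presymplectic forms. The gauge transform $e^{\d\beta}L$ has the same leaves, with the pullback of $\d\beta$ added to each form. Moment maps satisfy $i_{a}\omega=\d\langle\mu,a\rangle$.

\subsection{Linear models}
Let $\Sigma$ be a regular Poisson manifold and $\fk$ a compact semisimple Lie algebra. Let $F\to\Sigma$ be a principal $\Aut(\fk)$-bundle with a connection $\theta\in\Omega^1(F,\fk)$. Pull back the Dirac structure of $\Sigma$ to $F\times\fk^*$, apply the gauge transformation by $-\d\langle\theta,\xi\rangle$, and pass to the quotient $V=F\times_{\Aut(\fk)}\fk^*$. The result is the \textbf{linear model} $L_\theta$ (compare \cite[\S2.3]{CFM}).

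Its leaves are the images of the sets $F_S\times\{\xi\}$, where $(S,\omega_S)$ is a leaf of $\Sigma$ and $F_S$ is a component of $F|_S$. The leafwise form is
\[\omega_S+\tau_\theta,\qquad \tau_\theta\text{ induced by }-\langle\d\theta,\xi\rangle .\]
Here and below we omit pullbacks by bundle projections. The form $\tau_\theta$ is affine in $\theta$, and two connections give models which differ by an exact gauge transformation. In the splitting defined by $\theta$, the form $\tau_\theta$ is the sum of the symplectic form of the coadjoint orbit and of $-\langle R_\theta,\xi\rangle$, where $R_\theta$ is the curvature. Hence
\begin{equation}\label{eq:poisson}
L_\theta\text{ is Poisson}\iff \omega_S-\langle R_\theta,\xi\rangle\text{ is non-degenerate for all }S\text{ and }\xi .
\end{equation}

\subsection{Hamiltonian charts}
Let $(M,\pi)$ be connected, with a fixed s-proper integration. The projection $M\to B$ is proper, and there are partitions of unity by Casimirs subordinate to any cover by saturated open sets. Let $\widetilde B$ be the orbifold universal cover of $B$. It is an affine manifold on which $\pi_1^{\mathrm{orb}}(B)$ acts by affine maps, and the Weyl group $\cW$ of $M$ is a normal subgroup of $\pi_1^{\mathrm{orb}}(B)$. We use the following results.

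\begin{enumerate}
\item[(H1)] \cite[Theorem 2.1 and its proof] Every $x\in M$ has a saturated neighborhood of the form $Q/G$. Here $G$ is compact, $(Q,\omega_Q,\mu)$ is a free Hamiltonian $G$-space, $\mu$ is a proper submersion with connected fibers onto an invariant convex neighborhood $O$ of $0\in\fg^*$, and $x\in\mu^{-1}(0)/G$. The leaves are the images of the fibers of $\mu$. We call this a \textbf{chart} centered at $x$.
\item[(H2)] \cite[\S\S5.6, 6.4, 7.2] If $T\subset G$ is a maximal torus, then $\ft^*\cap O\to B$ is an affine orbifold chart, whose group is the image of $N(T)$. A lift to $\widetilde B$ identifies the Weyl group of $\fg$ with the stabilizer in $\cW$ of the image of $0$.
\item[(H3)] \cite[\S11.2] Suppose that $M$ is complete, that is, $\widetilde B$ is an affine space. Then $\cW$ is finite, and its fixed subspace in $\widetilde B$ corresponds to the minimal stratum $\Sigma$. In a chart centered on $\Sigma$ we have $\fg=\fz\oplus\fk$ with $\fz$ the center, and $\Sigma$ is $\mu^{-1}(\fz^*)/G$.
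\end{enumerate}

\section{Linearization up to Gauge}\label{sec:gauge}

In this section $M$ is complete and s-proper. We lift the radial vector field of $B$ to $M$, and then show that the leafwise forms are affine along its flow up to exact forms.

\subsection{Radial vector fields}
Consider the affine vector field
\[E(y)=y-\frac1{|\cW|}\sum_{w\in\cW}w\cdot y\]
on $\widetilde B$. It is invariant under $\pi_1^{\mathrm{orb}}(B)$ because $\cW$ is normal. It is complete, and its backward flow converges to the fixed subspace of $\cW$.

\begin{lemma}\label{lem:affine}
In every chart, $E$ extends from $\ft^*\cap O$ to a $G$-invariant vector field $E_O(\xi)=P\xi+c$ on $O$, with $P^2=P$ and $Pc=c$. If the chart is centered on $\Sigma$, then $c=0$ and $P$ is the projection onto $\fk^*$.
\end{lemma}

\begin{proof}
On $\ft^*$ the field $E$ has this form, since averaging over $\cW$ is an affine projection. By (H2), $\cW$ contains the reflections in the roots of $\fg$. So $P$ fixes the roots and preserves the subspace $\fz(\fg)^*$, which contains $c$. Extend $P$ by the identity on $[\fg,\fg]^*$. The result is invariant under $G^0$ and $N(T)$, hence under $G$. The last claim follows from (H2) and (H3).
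\end{proof}

A vector field is \emph{Euler-like} along $\Sigma$ if it vanishes there and its linearization on the normal bundle is the Euler field. A complete Euler-like field is the image of the Euler field under a unique tubular neighborhood embedding \cite[\S2]{BLM}. The corresponding statement holds for germs.

\begin{definition}
A vector field $X$ on $M$ is \textbf{radial} if it is Euler-like along $\Sigma$ and induces $E$ on $B$. The latter means that $X(f\circ\mu)=(E_Of)\circ\mu$ in every chart, for all $G$-invariant functions $f$.
\end{definition}

Radial fields exist. In a chart, lift $E_O$ orthogonally to the fibers of $\mu$, using an invariant metric, and project to $Q/G$. Then patch with a partition of unity, using only charts which are centered on $\Sigma$ or disjoint from it.

\begin{lemma}\label{lem:lift}
In every chart, a radial field $X$ has a $G$-invariant lift $\widetilde X$ which is $\mu$-related to $E_O$. If the chart is centered on $\Sigma$, then $\widetilde X$ can be chosen to vanish on $Q_0=\mu^{-1}(\fz^*)$.
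\end{lemma}

\begin{proof}
Take any invariant lift $\widetilde X$ and put $v=\d\mu(\widetilde X)-E_O\circ\mu:Q\to\fg^*$. Where $\mu$ is a regular element, $v$ is tangent to the coadjoint orbit. By continuity, $\d f_{\mu}(v)=0$ on $Q$ for every $\fg$-invariant polynomial $f$. Dixmier \cite{Di} proved that the polynomial solutions of this linear system are generated by the fields $\xi\mapsto\mathrm{ad}^*_a\xi$. The same then holds for smooth germs with parameters, because smooth germs are flat over analytic germs \cite{Ma}, and hence over polynomials. Using a partition of unity and averaging, we get $v=\d\mu(a_Q)$ for a smooth equivariant map $a:Q\to\fg$. Replace $\widetilde X$ by $\widetilde X-a_Q$.

Suppose that the chart is centered on $\Sigma$. On $Q_0$ the new lift is vertical, say $\widetilde X=b_Q$. The linearization of $X$ on $Q_0\times_G\fk^*$ differs from the Euler field by the action of $b$, so $b$ takes values in $\fz$. Extend it to an equivariant map $Q\to\fz$ and subtract $b_Q$, which preserves $\mu$.
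\end{proof}

\begin{lemma}\label{lem:tube}
A radial field is complete, its flow sends leaves to leaves, and its tubular neighborhood embedding $\Phi:V\to M$ is onto.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lift} the flow covers the flow of $E$ on $B$. Since $M\to B$ is proper, it is complete. In backward time each orbit approaches a compact leaf of $\Sigma$. So it enters the image of $\Phi$, which is an invariant open neighborhood of $\Sigma$.
\end{proof}

\subsection{The gauge transformation}
Fix a radial field $X$ and identify $M$ with $V$ by $\Phi$. Let $m_t$ be multiplication by $t$, and let $\omega$ denote the leafwise form of $\pi$. Theorem \ref{thm:gauge} is contained in the following result.

\begin{proposition}\label{prop:gauge}
There are a connection $\theta$ and a $1$-form $\beta$ on $V$, with $t^{-2}m_t^*\beta$ smooth at $t=0$, such that $L_\pi=e^{\d\beta}L_\theta$.
\end{proposition}

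\begin{proof}
\emph{Step 1: the first jet.} Take a chart centered on $\Sigma$, with $O=O_\fz\times O_\fk$. The lift $\widetilde X$ is Euler-like along $Q_0$. It identifies $Q$ equivariantly with $Q_0\times O_\fk$, so that $\mu=(\mu_\fz,\xi)$ and $\widetilde X$ is the Euler field in $\xi$. By uniqueness, this agrees with $\Phi$ on the quotient. The natural map $Q_0\to F$ sends each fiber of $\mu_\fz$ onto some $F_S$. So the leaves of $\pi$ are those of a linear model near $\Sigma$, and hence everywhere, by invariance under $m_t$.

Expand $\omega_Q$ by homogeneity in $\xi$. The term of weight zero is the pullback of $\omega_Q|_{Q_0}$. The term of weight one is $\d\zeta$, where $\zeta$ is the weight one part of $i_{\widetilde X}\omega_Q$. Since $\zeta(\widetilde X)=0$, we have $\zeta=-\langle\theta_Q,\xi\rangle$ for an equivariant form $\theta_Q\in\Omega^1(Q_0,\fk)$. The moment map condition gives $\zeta(a_Q)=-\langle\xi,a\rangle$. So $\theta_Q(a_Q)$ is the $\fk$-component of $a$, and $\theta_Q$ comes from a local connection on $F$. Patch these connections with a partition of unity by Casimirs of $\Sigma$. Since $\tau_\theta$ is affine in $\theta$, the resulting connection satisfies, on each leaf,
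\begin{equation}\label{eq:jet}
m_t^*\omega=\omega_S+t\,\tau_\theta+O(t^2),
\end{equation}
and the left-hand side is smooth in $t$ up to $t=0$.

\emph{Step 2: the second derivative.} In an arbitrary chart, consider the invariant $1$-form
\[\lambda=i_{\widetilde X}(\mathcal L_{\widetilde X}\omega_Q-\omega_Q).\]
For $a\in\fg$, Lemma \ref{lem:affine} gives
\[\lambda(a_Q)=-(\widetilde X^2-\widetilde X)\langle\mu,a\rangle=-\langle P(P\mu+c)-(P\mu+c),a\rangle=0 .\]
So $\lambda$ descends to $Q/G$. Moreover $\d\lambda=(\mathcal L_{\widetilde X}^2-\mathcal L_{\widetilde X})\omega_Q$, and the flow of $\widetilde X$ permutes the fibers of $\mu$. Patching with a partition of unity by Casimirs, we obtain $\alpha\in\Omega^1(V)$ such that, on each leaf and for $t>0$,
\begin{equation}\label{eq:second}
t^2\,\partial_t^2\,m_t^*\omega=m_t^*\d\alpha .
\end{equation}

\emph{Step 3: integration.} Write $\alpha=\alpha_0+\alpha_1+\alpha'$, where $m_t^*\alpha_i=t^i\alpha_i$ and $t^{-2}m_t^*\alpha'$ is smooth at $t=0$. The left-hand side of \eqref{eq:second} is $O(t^2)$. So $\d\alpha_0$ and $\d\alpha_1$ vanish on the leaves, and we may replace $\alpha$ by $\alpha'$. Put
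\[\beta=\int_0^1(1-s)\,s^{-2}m_s^*\alpha'\,\d s .\]
Then $t^{-2}m_t^*\beta$ is smooth at $t=0$ and $t^2\partial_t^2m_t^*\beta=m_t^*\alpha'$. Hence $m_t^*(\omega-\d\beta)$ is affine in $t$ on each leaf. By \eqref{eq:jet} it equals $\omega_S+t\tau_\theta$. Now set $t=1$.
\end{proof}

\section{Flatness and its Failure}\label{sec:flat}

\subsection{Poisson retractions}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
If $\theta$ is leafwise flat, the projection $V\to\Sigma$ is a Poisson map. So (b) implies (a).

Let $\rho:M\to\Sigma$ be as in (a) and let $X$ be radial. The flow of $X$ does not change the leaf of $\Sigma$ over which a point lies. So $\d\rho(X)$ is tangent to the leaves of $\Sigma$. As $\Sigma$ is regular, $\d\rho(X)=\pi_\Sigma^\sharp\gamma$ for a section $\gamma$ of $\rho^*T^*\Sigma$ which vanishes on $\Sigma$. The field $\pi^\sharp((\d\rho)^*\gamma)$ is tangent to the leaves and vanishes on $\Sigma$. Its normal component vanishes to second order, because $\Sigma$ is a Poisson submanifold. Subtracting it from $X$ gives a radial field with $\d\rho(X)=0$. Apply Proposition \ref{prop:gauge} to this field, so that $\rho$ becomes the bundle projection.

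On a leaf over $S$, the map $\rho$ is a Poisson map between symplectic manifolds. So it is a submersion with symplectic fibers, and $\tau=\omega-\omega_S$ has as kernel the symplectic orthogonal to the fibers. It follows that
\[\omega_t=\omega_S+t^{-1}m_t^*\tau=\omega_S+\tau_\theta+\d(t^{-1}m_t^*\beta)\]
is non-degenerate for $0<t\le1$. The limit $\tau_\theta$ of $t^{-1}m_t^*\tau$ is non-degenerate on the fibers, and its rank is at most their dimension. So $\theta$ is leafwise flat and $\omega_0$ is non-degenerate too.

We now have a smooth path of Poisson structures from $L_\theta$ to $\pi$, related by exact gauge transformations. The Moser vector field is tangent to the leaves, which are compact, and vanishes on $\Sigma$. Its flow is the required diffeomorphism.
\end{proof}

\subsection{Elliptic K3 surfaces}\label{sec:K3}
From now on $f:S\to\C\PP^1$ is an elliptic K3 surface with a section, of class $\sigma$. Let $\Omega$ be a holomorphic symplectic form, let $\omega=\re\Omega$, and let $\eta$ be the pullback of a positive area form of total area $1$. Then $\eta\wedge\eta=0$ and $\eta\wedge\Omega=0$, so
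\begin{equation}\label{eq:pencil}
(\omega-h\eta)^2=\omega^2\qquad\text{for all }h\in\R .
\end{equation}
Let $P\to S$ be a principal $\R/\Z$-bundle with a connection $\vartheta$ such that $\d\vartheta=\eta$.

\begin{proof}[Proof of Theorem \ref{thm:nonflat}]
Choose cocharacters $a_1,\dots,a_l$ of a maximal torus of $K$. They turn $P^l\to S^l$ into a principal $K$-bundle $F$, with a connection of curvature $\sum_i\eta_i\,a_i$. By \eqref{eq:poisson} and \eqref{eq:pencil}, the linear model over $S^l$ is Poisson. Equivalently, $F\times\fk^*$ is a symplectic, free Hamiltonian $K$-space. Its moment map is proper with connected fibers, so its gauge groupoid \cite[\S2.1]{CFM} is an s-proper integration. The leaf space $\fk^*/K$ is complete.

An invariant polynomial $\varphi$ of degree $e$, viewed as a symmetric multilinear form, has characteristic class
\[e!\sum_{i_1<\dots<i_e}\varphi(a_{i_1},\dots,a_{i_e})\,[\eta_{i_1}]\cdots[\eta_{i_e}] .\]
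If the $a_i$ list each vector of a basis $d$ times, this is non-zero whenever $\varphi\neq0$ and $e\le d$.

For $K=\mathrm{SO}(3)$, $l=1$ and $a_1$ primitive, the manifold is the total space of a rank three bundle over $S$ with $w_2=[\eta]$ modulo $2$. This class is non-zero because $\eta(\sigma)=1$. So the manifold is not spin, whereas $S\times\R^3$ is.
\end{proof}

\section{Poisson Manifolds from Flops}\label{sec:flops}

In this section we attach a complete, s-proper Poisson manifold $M_\bn$ to each sequence $\bn=(n_1,n_2,\dots)$ of non-negative integers.

\subsection{The degenerate twistor family}
For $w\in\C$, the form $\Omega_w=\Omega-w\eta$ is holomorphic symplectic for a unique complex structure $I_w$ on $S$, and $f$ remains holomorphic. These structures form a holomorphic family of K3 surfaces $\cS=S\times\C\to\C$; see Verbitsky \cite{Ve} and \cite{BDV}. The essential point for us is that
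\[\re\Omega_w=\omega-(\re w)\,\eta\]
does not depend on the imaginary part of $w$.

Choose $\lambda\in H_2(S;\Z)$ with $\eta(\lambda)=0$ and $\Omega(\lambda)\ne0$, and rescale $\Omega$ once and for all so that $\Omega(\lambda)=1$.

\begin{lemma}\label{lem:sections}
For each integer $j\geq1$, the fibration $f$ has an $I_j$-holomorphic section $C_j$. Its class $\delta_j$ satisfies $\eta(\delta_j)=1$ and $\Omega_w(\delta_j)=j-w$.
\end{lemma}

\begin{proof}
The class $\sigma+j\lambda$ has zero $\Omega_j$-period, so it is of type $(1,1)$ for $I_j$. It has degree one on the fibers. After adding a large multiple of the fiber class, its square is positive, and it is effective by Riemann--Roch. One component of a divisor in this class has degree one on the fibers. This component is a section $C_j$, and $\Omega_j$ vanishes on it.
\end{proof}

We recall the standard facts about flops of such curves \cite{At,BR}. Since the period of $\delta_j$ has a simple zero at $w=j$, the normal bundle of $C_j$ in $\cS$ is $\mathcal O(-1)^{\oplus2}$. Flopping $C_j$ gives another smooth family of K3 surfaces $\cS^+\to\C$, which is isomorphic to $\cS$ away from the two exceptional curves. The forms $\Omega_w$ extend to fiberwise holomorphic symplectic forms on $\cS^+$. If we identify the homology groups of the central fibers through the nearby fibers, the new curve has class $-\delta_j$. In particular,
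\begin{equation}\label{eq:noteff}
\delta_j\text{ is not effective on any fiber of }\cS^+ .
\end{equation}

\subsection{Families over a cylinder}
Let $(h,z)$ be coordinates on the cylinder $\R\times S^1$, where $S^1=\R/\Z$. The \emph{standard family} over it is the product with $S$, with the symplectic form $\omega-h\eta$ on the fiber over $(h,z)$.

For each $j$, mark $n_j$ points on the segment $\{j\}\times[\frac14,\frac34]$ and surround them by disjoint discs of radius less than $\frac14$. All choices at level $j$ are to depend only on $j$ and $n_j$. On the disc around $(j,z_0)$, use the coordinate $w=h+i(z-z_0)$. The standard family over this disc is then $(\cS,\re\Omega_w)$, and we replace it by $(\cS^+,\re\Omega_w)$. We obtain a smooth bundle of symplectic $4$-manifolds
\[\cZ_\bn\to\R\times S^1,\]
which is the standard family away from the marked points.

\begin{lemma}\label{lem:circle}
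There are a principal circle bundle $\cP\to\cZ_\bn$ and an invariant closed $2$-form $\Xi$ on $\cP$, with moment map $h$, which induces the given symplectic form on every fiber of $\cZ_\bn$. Outside the discs, $\cP$ is the pullback of $P$ and $\Xi=\omega-\d(h\vartheta)$.
\end{lemma}

\begin{proof}
We work over one disc. Since $S$ is simply connected, restriction from the disc to an annulus around its boundary induces an isomorphism on $H^2$ of the total spaces, with integer or real coefficients. So the bundle $P$, the connection $\vartheta$ and the closed form $\omega$ extend from the annulus to a bundle $\cP$, a connection $\vartheta'$ and a closed form $\omega'$.

On each fiber, $\omega'-h\,\d\vartheta'$ and $\re\Omega_w$ both have class $[\omega]-h[\eta]$, and they are equal over the annulus. By fiberwise Hodge theory, there is a $1$-form $b$ on the total space, vanishing over the annulus, such that $\omega'+\d b-h\,\d\vartheta'=\re\Omega_w$ on each fiber. Put $\Xi=\omega'+\d b-\d(h\vartheta')$.
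\end{proof}

For fixed $z$, the slice $\cP_z$ is a symplectic $6$-manifold, because the circle acts freely, $h$ is a submersion and the reduced forms are non-degenerate. We write $\cP_z[a,b]$ for its symplectic cut \cite{Le} to $a\le h\le b$.

\subsection{The Poisson manifolds}
Let $K=\mathrm{SO}(3)$, with maximal torus $T=\R/\Z$. Let $h:\fk^*\to\R$ be the moment map of $T$, and let $r$ be the invariant norm on $\fk^*$ given by the maximum of $h$ on each orbit. The manifold $\cP\times S^1$ is symplectic for the form $\Xi+\d z\wedge\d\phi$. Form the symplectic quotient and its orbit space
\[Q_\bn=(\cP\times S^1\times T^*K)/\!/T,\qquad M_\bn=Q_\bn/(K\times S^1).\]
Concretely, $M_\bn=\{(p,\xi)\in\cP\times\fk^*:h(p)=h(\xi)\}/T$.

The group $K\times S^1$ acts freely on $Q_\bn$. Its moment map $Q_\bn\to\fk^*\times S^1$, whose last component is circle valued, is a proper surjective submersion with connected fibers. So the gauge groupoid
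\[(Q_\bn\times_{\fk^*\times S^1}Q_\bn)/(K\times S^1)\]
is an s-proper integration of $M_\bn$. The leaf space is $S^1\times(\R/\pm1)$, with affine coordinates $(z,r)$, and it is complete. The minimal stratum is $\Sigma=(S,\omega)\times S^1$, and the leaf over $(z,r)$ is $\cP_z[-r,r]$ for $r>0$.

For $\bn=\mathbf 0$ this is the usual description of the coupling form by reduction. That is, $M_{\mathbf 0}$ is the linear model of $\vartheta$ on
\[V=(P\times_T\fk^*)\times S^1\longrightarrow\Sigma .\]

\begin{proposition}\label{prop:Mn}
Every $M_\bn$ has properties (i) and (ii) of Theorem \ref{thm:exotic}.
\end{proposition}

\begin{proof}
The manifolds $M_\bn$ and $M_{\mathbf 0}$ coincide on $\{r<\frac12\}$. This gives (i), and Theorem \ref{thm:gauge} gives the gauge equivalence. For fixed $r$, the symplectic class of $\cP_z[-r,r]$ does not vary with $z$. By Moser's theorem these leaves are all symplectomorphic to the one with $z=0$, and the line $z=0$ meets no disc.
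\end{proof}

\section{Counting Spheres in the Leaves}\label{sec:count}

We now define the invariants $\GW_j$, compute the effect of a flop, and bound them on linear models.

\subsection{Family Gromov--Witten invariants}
Consider a bundle of closed symplectic $6$-manifolds over a compact oriented surface $A$. The symplectic class is allowed to vary. Let $D$ be a parallel class in $H_2$ of the fibers with $c_1(D)=-1$. Let $J$ be a fiberwise tame almost complex structure which has no genus zero stable map of class $D$ over $\partial A$. The space of such maps over all of $A$ is compact and has virtual dimension zero. Its virtual count is a rational number with the following properties \cite[\S2]{Bu}, \cite{LO}.

\begin{enumerate}
\item[(G1)] It is unchanged by isomorphisms of families, and by deformations of the forms and of $J$ during which no stable map of class $D$ appears over $\partial A$.
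\item[(G2)] It is additive when $A$ is cut along a curve over which there is no stable map of class $D$. It vanishes if there is no such map at all.
\item[(G3)] If the only stable map is an embedded sphere which is regular in the family, the count is $\pm1$. In a holomorphic family, it suffices that the sphere be regular in the total space.
\end{enumerate}
Tame structures form a contractible space, so the count depends on $J$ only through its boundary values.

Our $6$-manifolds will be sphere bundles $\PP(N\oplus\C)$, where $N$ is a Hermitian line bundle over a $4$-manifold. An almost complex structure on the base and a unitary connection on $N$ determine an almost complex structure on the total space, for which the projection is holomorphic. We call it \textbf{fibered}.

\begin{lemma}\label{lem:tame}
Let $J$ be fibered over an $\omega$-tame structure, and let $\tau_\varepsilon$ be a bounded family of $2$-forms which are uniformly positive on the fibers. Given $C$, for all small $\varepsilon>0$ the form $\omega+\varepsilon\tau_\varepsilon$ tames every $J'$ with $|J'-J|\le C\varepsilon$. This holds uniformly in compact families.
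\end{lemma}

\begin{proof}
Let $\bar v$ be the projection of a tangent vector $v$ to the base. There are constants $c,C'>0$ with
\[(\omega+\varepsilon\tau_\varepsilon)(v,J'v)\ge c|\bar v|^2+c\,\varepsilon|v|^2-C'\varepsilon|\bar v||v|-C'\varepsilon^2|v|^2 .\]
The right-hand side is positive for $v\neq0$ and small $\varepsilon$.
\end{proof}

\subsection{The invariants}
Let $Y\to S$ be the unit sphere bundle of $P\times_T\fk^*$. By rescaling, we identify $V\setminus\Sigma$ with $Y\times S^1\times(0,\infty)$. The leaves of $M_{\mathbf 0}$ off $\Sigma$ are then $(Y,\omega+r\tau_\vartheta)$.

Let $D_j\in H_2(Y)$ be the copy of $\delta_j$ in the top section $\{h=1\}$. Its area is $j-r$. The copy in the bottom section has area $j+r$ and a fiber has area $2r$. It follows that the normal bundle $N$ of the top section, whose Chern class is $\pm[\eta]$, has degree $-1$ on $\delta_j$. Thus
\[N\cong f^*\mathcal O(-1),\qquad Y=\PP(N\oplus\C),\qquad c_1(D_j)=-1 .\]
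Since $c_1(S)=0$, a generic $\omega$-compatible structure $J_S$ has no non-constant holomorphic spheres. Fix one, and let $J_Y$ be the fibered structure defined by $J_S$ and $\vartheta$. It has no stable map of class $D_j$, for any $j$.

\begin{definition}
A \textbf{framing} of a Poisson manifold $M$ is a diffeomorphism $\Phi:V\to M$ which sends the leaves of $M_{\mathbf 0}$ to the leaves of $M$, such that the leafwise forms pull back to
\[\omega_{z,r}=\omega+r\,\tau_{z,r}\in\Omega^2(Y),\]
where $\tau_{z,r}$ is smooth up to $r=0$, is cohomologous to $\tau_\vartheta$, and agrees with $\tau_\vartheta$ on the fibers when $r=0$.
\end{definition}

The identity is a framing of every Poisson linear model on $V$. We frame $M_\bn$ by extending its identification with $M_{\mathbf 0}$ near $\Sigma$, using an Ehresmann connection in the direction of $r$.

Given a framing, define $\GW_j(M,\Phi)$ as the count for the class $D_j$ over the annulus
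\[A_j=S^1\times[r_0,j+\tfrac12],\]
with $J=J_Y$ on the inner boundary. Here $r_0>0$ is so small that $\omega_{z,r}$ tames $J_Y$ for $r\le r_0$. No condition is needed on the outer boundary, where $D_j$ has negative area. By (G1), the choice of $r_0$ does not matter.

\begin{lemma}\label{lem:framing}
Two framings $\Phi,\Phi'$ of $M$ which agree on $\Sigma$ and on its normal bundle give the same numbers $\GW_j$.
\end{lemma}

\begin{proof}
The map $\Phi'^{-1}\Phi$ lifts to the oriented real blow-up $Y\times S^1\times[0,\infty)$ of $V$ along $\Sigma$, and the lift is the identity at $r=0$. It restricts on each leaf to a diffeomorphism $\psi_{z,r}$ of $Y$, with $\psi_{z,r}=\mathrm{id}+O(r)$ in every $C^k$-norm. These maps act trivially on homology and preserve the area of the fibers, so $\Phi'^{-1}\Phi$ preserves $r$.

Hence $\GW_j(M,\Phi')$ is the count for the family given by $\Phi$, with inner boundary values $\psi_{z,r_0}^*J_Y$. Join these to $J_Y$ by paths which stay within $O(r_0)$ of $J_Y$. For small $r_0$ the paths are tame, by Lemma \ref{lem:tame}. They carry no stable map of class $D_j$: by Gromov compactness, the absence of such maps is an open condition on the structures tamed by a fixed form. Now apply (G1).
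\end{proof}

\subsection{The effect of a flop}

\begin{proposition}\label{prop:flop}
One has $\GW_j(M_\bn)=\epsilon_j\,n_j+c_j(n_1,\dots,n_{j-1})$, where $\epsilon_j=\pm1$ depends only on $j$.
\end{proposition}

\begin{proof}
Over $A_j$, the flops at levels greater than $j$ play no role. We will show that each flop at level $j$ changes the count by the same sign.

\emph{Step 1: shrinking the fibers.} Deform the leaves $\cP_z[-r,r]$ through the cuts $\cP_z[r-2\varepsilon r,r]$, letting $\varepsilon$ decrease from $1$ to a small positive value. The top section is unchanged, so the area of $D_j$ remains $j-r$. At $r=r_0$ the forms are $\omega-(1-\varepsilon)r_0\eta+\varepsilon r_0\tau_\vartheta$, and they all tame $J_Y$ if $r_0$ is small. By (G1), the count does not change.

The thin cut is the sphere bundle $\PP(N\oplus\C)$ over the fiber of $\cZ_\bn$ at $(h,z)=(r,z)$, where $N$ now denotes the line bundle associated with $\cP$. Its form is the pullback of the form of that fiber plus a term $\varepsilon\tau_\varepsilon$ as in Lemma \ref{lem:tame}. So $\GW_j$ can be computed with the fibered structures over any fiberwise tame structure on $\cZ_\bn|_{A_j}$, provided they equal $J_Y$ on the inner boundary. By (G1) and Lemma \ref{lem:tame} again, we may first deform the symplectic forms of $\cZ_\bn$ over the interior of $A_j$.

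\emph{Step 2: a common almost complex structure.} Let $\cZ$ and $\cZ^+$ be two families which differ by one flop at level $j$. Near the marked point they are $\cS$ and $\cS^+$, and elsewhere they coincide. Choose a small closed disc $\Delta$ around $w=j$, such that over a neighborhood of $\Delta$ there are smooth families of K\"ahler forms $\kappa_w$ on $\cS$ and $\kappa_w^+$ on $\cS^+$.

There is a smooth fiberwise structure $J$ which equals $I_w$ over $\Delta$, is tame outside $\Delta$, and equals $J_S$ on the inner boundary. Indeed, $\re\Omega_w(v,I_wv)=0$ for all $v$. A Hermitian metric for $I_w$ determines a structure $I'_w$ which anticommutes with $I_w$ and is compatible with $\re\Omega_w$. Then $\cos(s)I_w+\sin(s)I'_w$ is tame for $0<s<\pi$. Use this formula just outside $\Delta$, and extend by contractibility. The same $J$ serves for $\cZ$ and $\cZ^+$ away from $w=j$.

By continuity, $\kappa_w$ and $\kappa_w^+$ tame $J$ over a slightly larger disc. Let $\chi\ge0$ be supported in that disc and positive on $\Delta$. Add $a\chi\kappa_w$ to the forms of $\cZ$, and $a\chi\kappa_w^+$ to those of $\cZ^+$. For every $a>0$ the new forms tame $J$ everywhere, so this is a deformation through symplectic forms. By Step 1, both counts can be computed with fibered structures over $J$. On $\cS$ we use the connection $\vartheta$. On $\cS^+$ we use a connection which agrees with it outside a smaller disc, as we may by the argument of Lemma \ref{lem:circle}.

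\emph{Step 3: the comparison.} A stable map of class $D_j$ over $w\in\Delta$ projects to an effective divisor of class $\delta_j$. Since $\Omega_w(\delta_j)=j-w$, this forces $w=j$. So we may cut along $\partial\Delta$. Outside $\Delta$ the two almost complex families are the same, and a convex combination of taming forms is taming, so the two counts agree. Over $\Delta$, the count for $\cS^+$ is zero by \eqref{eq:noteff}.

For $\cS$, the only effective divisor of class $\delta_j$ is the $(-2)$-curve $C_j$. So the stable map lies in the Hirzebruch surface $\PP(\mathcal O(-1)\oplus\mathcal O)$ over $C_j$, in the class of the exceptional section. It is therefore that section. The total space of the family over $\Delta$ is the complex manifold $\PP(f^*\mathcal O(-1)\oplus\mathcal O)\to\cS$. In it the curve has normal bundle $\mathcal O(-1)^{\oplus3}$, so it is regular. By (G3), the count over $\Delta$ is $\pm1$. The oriented local picture is the same at all marked points of level $j$, and so is the sign.
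\end{proof}

\subsection{A bound for linear models}
For $k\ge1$, let $\cA_k$ be the set of connections $\theta$ on $V$ such that $L_\theta$ is Poisson and $\|\theta-\vartheta\|_{C^2}\le k$. Since $\Sigma$ is compact, every Poisson linear model on $V$ comes from some $\cA_k$.

\begin{proposition}\label{prop:bound}
For all $j$ and $k$, the invariant $\GW_j$ takes finitely many values on $\cA_k$.
\end{proposition}

\begin{proof}
Let $\theta\in\cA_k$ and restrict its curvature to a leaf $S\times\{z\}$. By \eqref{eq:poisson}, at each point the polynomial
\[\xi\longmapsto\frac{(\omega-\langle R_\theta,\xi\rangle)^2}{\omega^2}=1-2\,\frac{\omega\wedge\langle R_\theta,\xi\rangle}{\omega^2}+\frac{\langle R_\theta,\xi\rangle^2}{\omega^2}\]
is positive. So its quadratic part is positive semidefinite. By Chern--Weil theory, the integral over $S$ of the trace of this quadratic part is a multiple of $p_1(V)[S]=\int_S\eta^2=0$. Hence the quadratic part vanishes. By positivity so does the linear part, and
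\[(\omega-\langle R_\theta,\xi\rangle)^2=\omega^2\qquad\text{for all }\theta\in\cA_k\text{ and all }\xi .\]

Thus non-degeneracy is uniform on $\cA_k$. There is $\varepsilon>0$, depending only on $j$ and $k$, with the following property. If $\theta,\theta'\in\cA_k$ are $\varepsilon$-close in $C^1$, then every connection on the segment between them gives non-degenerate forms for $r\le j+1$. By (G1), $\theta$ and $\theta'$ have the same $\GW_j$. By Arzel\`a--Ascoli, $\cA_k$ is totally bounded in $C^1$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exotic}}
By Propositions \ref{prop:flop} and \ref{prop:bound}, we can choose $n_1,n_2,\dots$ successively so that
\begin{equation}\label{eq:fast}
\GW_j(M_\bn)\notin\GW_j(\cA_j)\qquad\text{for every }j .
\end{equation}
There are infinitely many choices at each step, so there is a continuum of such sequences. Properties (i) and (ii) hold by Proposition \ref{prop:Mn}.

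Suppose that $M_\bn$ is Poisson diffeomorphic to a linear model over some regular Poisson manifold. The diffeomorphism sends $\Sigma$ to the zero section, since both are the locus of minimal rank. Its normal derivative preserves the Lie algebra structure of the conormal bundles. Transporting the model by this derivative, we get a connection $\theta$ on $V$ and a Poisson diffeomorphism $(V,L_\theta)\to M_\bn$ which is the identity on $\Sigma$ and on its normal bundle. By Lemma \ref{lem:framing}, $\GW_j(M_\bn)=\GW_j(L_\theta)$ for all $j$. But $\theta\in\cA_j$ for large $j$, which contradicts \eqref{eq:fast}. This proves (iii).

It remains to count isomorphism classes. Consider the group of vector bundle automorphisms of $V$ which preserve the fiberwise Poisson structure and cover a Poisson diffeomorphism of $\Sigma$. In the $C^\infty$-topology it is second countable, and it is locally path connected by Moser's argument with parameters. So it has countably many path components. If $\Phi$ is a framing and $g$ belongs to this group, then $\Phi\circ g$ is a framing. By (G1), the sequence $(\GW_j(M,\Phi\circ g))_j$ depends only on the path component of $g$. Together with Lemma \ref{lem:framing}, this shows that the framings of one Poisson manifold produce only countably many sequences. By Proposition \ref{prop:flop}, the sequence $(\GW_j(M_\bn))_j$ determines $\bn$. So each isomorphism class contains at most countably many of the $M_\bn$, and there is a continuum of classes. \qed

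\section{Open Problems}\label{sec:open}

Our examples use both the curvature of the normal bundle and a loop in the leaf space of $\Sigma$. We do not know whether either is necessary.

\begin{problem}
Suppose that a complete, s-proper Poisson manifold is isomorphic to $\Sigma\times\fk^*$ near its minimal stratum. Is it globally isomorphic to this product?
\end{problem}

\begin{problem}
Is there a complete, s-proper Poisson manifold whose minimal stratum is a single simply connected leaf, and which is not a linear model?
\end{problem}

\end{document}
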